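\documentclass[11pt]{amsart}
\usepackage[margin=1.08in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,float,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\F}{\mathbb F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}

\title{The Almost Perfect Nonlinear Power Functions of Small Height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Many known power functions of low differential uniformity over $\F_q$ have an exponent that is a fixed fraction modulo $q-1$, often twisted by a multiplicative character. We classify the almost perfect nonlinear functions of this kind in every characteristic $p\geqslant7$. Suppose that $sd\equiv r\pmod{q-1}$, where $|r|$ and $s$ are bounded by a small fixed power of $q$ and need not be coprime. Then $x^d$ has differential uniformity at most two exactly when it is a planar quadratic monomial or belongs to one of five families of Helleseth, Rong, and Sandberg. Twists of every order and wildly ramified derivatives are included. For fractional and negative exponents, a Jordan subgroup of the monodromy group gives a geometrically irreducible curve of triple collisions. For integer exponents, fourth moments of exponential sums give irreducible pair curves, and a twist supplies a third solution.
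\end{abstract}
\maketitle

\section{Introduction}

Let $q=p^n$ be odd. For $F:\F_q\to\F_q$, put
\[
 \delta_F(a,b):=\#\{x\in\F_q:F(x+a)-F(x)=b\},\qquad
 \Delta(F):=\max_{a\ne0,\,b}\delta_F(a,b).
\]
The function is \emph{planar} if $\Delta(F)=1$. We call it \emph{almost perfect nonlinear} (APN) if $\Delta(F)\leqslant2$. Replacing $d$ by $pd$ does not change $\Delta(x^d)$.

Helleseth, Rong, and Sandberg constructed several infinite families of APN power functions in odd characteristic \cite{HRS}. For $p\geqslant7$ no further nonplanar family is known; see \cite[Section~1]{Pal}. Dobbertin, Mills, M\"uller, Pott, and Willems found more in characteristic three \cite{DMMP}. Fan recently computed the complete differential spectra of those families and of four others \cite{Fan}. Many exponents in these papers satisfy a congruence that does not depend on the field, such as $4d\equiv2$, $4d\equiv-2$, or $8d\equiv2\pmod{q-1}$. The fractional form of APN exponents is emphasized by Katz, O'Connor, Pacheco, and Sapozhnikov \cite{KOPS}. Behind the study of individual families lies the question of whether other fractions give APN functions.

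Define the \emph{height} of $d$ to be the least $H$ for which
\[
 sd\equiv p^ir\pmod{q-1}
\]
has a solution with $i\geqslant0$, $1\leqslant s\leqslant H$, and $|r|\leqslant H$. The integers $r$ and $s$ may have a common factor. It records a twist of $x^{r/s}$ by a multiplicative character.

\begin{theorem}[Classification in small height]\label{thm:main}
There is an absolute constant $\kappa$ with the following property. Let $p\geqslant7$ and $q=p^n$, let $d\geqslant1$ have height $H$, and suppose that $q\geqslant(2H)^\kappa$. Then $x^d$ is APN on $\F_q$ if and only if $d\equiv p^id_0\pmod{q-1}$ for some $i$ and some $d_0$ in Table~\ref{tab:list}.
\end{theorem}

\begin{table}[H]
\caption{The APN exponents of small height for $p\geqslant7$.}\label{tab:list}
\centering\small
\begin{tabular}{@{}lllcl@{}}
\toprule
$d_0$ & Condition & Fraction & Twist order & Source\\
\midrule
$1+p^j$ & $n/\gcd(n,j)$ odd & $1+p^j$ & $1$ & \cite{CM}\\
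$3$ & none & $3$ & $1$ & \cite{HRS}\\
$(2q-1)/3$ & $q\equiv2\pmod3$ & $1/3$ & $1$ & \cite{HRS}\\
$q-2$ & $q\equiv2\pmod3$ & $-1$ & $1$ & \cite{HRS}\\
$(q-3)/2$ & $q\equiv3,7\pmod{20}$ & $-1$ & $2$ & \cite{HRS}\\
the even one of $\frac{q+1}4$, $\frac{3q-1}4$ & $q\equiv3\pmod4$ & $1/2$ & $2$ & \cite{HRS}\\
\bottomrule
\end{tabular}
\end{table}

The cited papers show that these functions are APN. The new assertion is that there are no others. The bound on $q$ is uniform in $p$, so the theorem applies both to prime fields and to large extensions of a fixed prime field.

The closest earlier classifications treat a fixed positive integer exponent. Hernando and McGuire determined those that are APN over infinitely many fields of characteristic two \cite{HM}. The planar analogue in odd characteristic is due to Hernando, McGuire, and Monserrat \cite{HMM}, Leducq \cite{Leducq}, and Zieve \cite{Zieve}. Those results come from finding a rational component on a curve of \emph{pairs} of solutions. For APN functions in odd characteristic one needs three solutions in a fiber. A twist also imposes power-residue conditions on all six points involved, and dependencies among such conditions can produce APN functions, as in the last two rows of Table~\ref{tab:list}.

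Section~\ref{sec:framework} reduces the theorem to the construction of suitable curves. The division of a twisted derivative according to character values, and the use of configuration curves, follow \cite{HRS,Fan}. Section~\ref{sec:fractional} treats fractional and negative exponents by the theorems of Jordan and Marggraf. Section~\ref{sec:integer} treats most integer exponents. It uses the monodromy of $\sum_x\psi(ax^r+bx)$, determined by \v Such, Rojas-Le\'on, and Katz and Tiep \cite{Such,RL,KT}. The connection between this monodromy and the APN property is known in characteristic two \cite{AMR,GR}. Section~\ref{sec:special} treats the remaining exponents and completes the proof. Section~\ref{sec:scope} gives consequences and states what is left open.

\section{From Differential Fibers to Configuration Curves}\label{sec:framework}

Throughout, $p\geqslant7$ and $q\geqslant(2H)^\kappa$ with $\kappa$ sufficiently large. We write $k=\overline{\F}_q$, and $\chi$ is the quadratic character of $\F_q$.

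\subsection{Normalizing the graph}

Let $\Gamma=\{(x,x^d):x\in\F_q^\times\}$. A \emph{triple} is a set of three distinct pairs $(P,P')\in\Gamma^2$ with the same nonzero difference $P-P'$. A triple forces $\Delta(x^d)\geqslant3$. Its existence is unaffected by exchanging the two coordinates of $\Gamma$.

\begin{lemma}[Normal form]\label{lem:normal}
Suppose that $x^d$ is APN. After multiplying $d$ by a power of $p$ and possibly exchanging coordinates, there are coprime integers $r,s$ and a divisor $m$ of $q-1$ with
\[
 |r|\geqslant s\geqslant1,\qquad r\ne s,\qquad p\nmid rs,\qquad m|r|\leqslant H,
\]
such that $\rho(x,y):=y^sx^{-r}$ maps $\Gamma$ onto $\mu_m$ with kernel
\[
 \Gamma_0=\{(t^s,t^r):t\in\F_q^{\times m}\}.
\]
No exchange is made when $r/s=-1$.
\end{lemma}

\begin{proof}
Start from the congruence defining $H$. If its right side is zero, then $x^d$ takes at most $H+1$ values, and $\Delta\geqslant q/(H+1)^2>2$. Otherwise absorb all powers of $p$ into $d$, and write the congruence as $gsd\equiv gr$ with $\gcd(r,s)=1$. The image of $\rho$ is $\mu_m$ for some $m\mid g$. Its kernel has index $m$ in the cyclic group $\{(t^s,t^r):t\in\F_q^\times\}$, so it is $\Gamma_0$. If $|r|<s$, exchange coordinates, replacing $t$ by $t^{-1}$ when $r<0$. If $r=s$, the differences of elements of $\Gamma_0$ lie on one line, and the pigeonhole principle gives a triple.
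\end{proof}

From now on $\Gamma$ is a group in this normal form, and $m$ is its \emph{twist order}. If $(-1,-1)\in\Gamma$, each pair $(P,P')$ has a \emph{partner} $(-P',-P)$ with the same difference. This happens, for instance, when $rsm$ is odd.

\subsection{Difference covers}

The \emph{principal cover} is the map from the smooth projective curve
\[
 \cC:\ X^s-Y^s=1
\]
to the $b$-line given by $f:=X^r-Y^r$. A rational point is \emph{admissible} if $X,Y\in\F_q^{\times m}$. It then gives the pair $((X^s,X^r),(Y^s,Y^r))$, whose difference is $(1,f)$. If $rs$ is odd, then $f$ is invariant under $\iota(X,Y):=(-Y,-X)$.

When $s=1$ we write $(X,Y)=(x+1,x)$ and also use the other cosets of $\Gamma_0$. For $\xi\in\mu_m$ one has
$\rho^{-1}(\xi)=\{(x,\xi x^r):x\in u_\xi\F_q^{\times m}\}$ for some $u_\xi$, with $u_1=1$. Put
\[
 f_{\xi,\eta}(x):=\xi(x+1)^r-\eta x^r\qquad(\xi,\eta\in\mu_m).
\]
A point of this cover is admissible if $x+1\in u_\xi\F_q^{\times m}$ and $x\in u_\eta\F_q^{\times m}$. It gives a pair with difference $(1,f_{\xi,\eta}(x))$. Different covers, or different admissible points, give different pairs.

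We call all these maps \emph{difference covers}, and $X,Y$ their \emph{coordinates}. The zeros of the coordinates are \emph{boundary points}, and their images are \emph{boundary values}.

\begin{lemma}[Admissible points]\label{lem:lifting}
Let $\cT$ be a geometrically irreducible component, defined over $\F_q$, of the fiber product of $j\leqslant3$ difference covers. Assume that $\cT$ lies in no diagonal of two equal factors, and that one of the following holds.
\begin{enumerate}
\item For each prime $\ell\mid m$, the $2j$ coordinates are independent in $k(\cT)^\times/k(\cT)^{\times\ell}$.
\item All factors are principal, and each monomial in the coordinates that is an $m$th power in $k(\cT)$ is an $m$th power in $\F_q(\cT)$.
\end{enumerate}
If $j=3$, then $\Gamma$ has a triple. The same holds for $j=2$, provided that $(-1,-1)\in\Gamma$ and the second pair is not identically the partner of the first.
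\end{lemma}

\begin{proof}
Divide each coordinate by its constant $u_\xi$ and adjoin the $m$th roots of the quotients. By Kummer theory, either hypothesis makes the resulting function field regular over $\F_q$. It belongs to a component of a curve defined by at most five equations of degree at most $3H$. This curve has degree $O(H^5)$, so Weil's bound gives $q+O(H^{10}\sqrt q)$ rational points. Only $O(H^{O(1)})$ of them are singular, have a zero coordinate, or make two of the pairs or partners coincide. Any other point gives a triple.
\end{proof}

The same bound lets us prescribe the classes modulo $m$th powers of the values of up to six linear polynomials with distinct roots.

We use the standard dictionary between covers and permutation groups; compare \cite[Section~2]{Fan}. The geometric monodromy group acts on the \emph{sheets}, the points of a geometric generic fiber. Its orbits on tuples of sheets are the geometric components of fiber products. The number of those components defined over $\F_q$ is the average number of fixed tuples over the Frobenius coset. The places above $b$ are the orbits of an inertia group at $b$, and the ramification index is the orbit length. In particular, a tuple fixed by a Sylow $\ell$-subgroup of the inertia group gives a place of index prime to $\ell$.

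\subsection{Ramification}

Write
\[
 D:=|r-s|=\sigma c,\qquad \sigma\text{ a power of }p,\qquad p\nmid c.
\]

\begin{lemma}[Ramification of the principal cover]\label{lem:ram}
The degree of $f$ is $N=s(r-1)$ if $r>0$, and $N=2|r|s$ if $r<0$.
\begin{enumerate}
\item The $s$ points at infinity are simple poles of $X$ and $Y$. They are poles of $f$ if $r>0$ and zeros of $f$ if $r<0$. The point $P_0$ with $X/Y=1$ has index $D$, and the others have index $|r|$.
\item There are $2s$ boundary points. If $r<0$, they are poles of order $|r|$. If $r>0$, they have index $s$; a fiber contains at most two of them, and at most one when $rs$ is even.
\item The other ramified points, called \emph{critical}, satisfy $(X/Y)^D=1$ and do not lie over $0$ or $\infty$. Their index is $\sigma+1$ if $(X/Y)^{\sigma-1}=1$, and $\sigma$ otherwise. A fiber contains at most $c-1$ critical points, which account for at most $2D-2$ sheets.
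\end{enumerate}
For $s=1$ and $r\geqslant2$, the finite ramified points of $f_{1,\xi}$ are given by $(X/Y)^D=\xi$, and the same rule gives their indices.
\end{lemma}

\begin{proof}
At $P_0$ one has $f=(r/s)X^{r-s}+\cdots$, and at the other points at infinity $f$ is $X^r$ times a unit. At a boundary point the vanishing coordinate is a local parameter. For $r>0$ the boundary values satisfy $b^s=1$ when $Y=0$, and $b^s=(-1)^{r+s}$ when $X=0$; each such value occurs once in each case. This proves (1), (2), and the degree formula.

Elsewhere $df=rX^{s-1}(X^{r-s}-Y^{r-s})\,dX$. At a zero of $df$ the value of $f$ is $b=X^{r-s}$. The point is determined by $b$ and by $X/Y\in\mu_c\setminus\{1\}$. Let $x_0,y_0$ be the values of $X^s,Y^s$ there, and put $\tau=X^s-x_0$ and $e=(r-s)/s$. Then
\[
 f/b=(x_0+\tau)(1+\tau/x_0)^e-(y_0+\tau)(1+\tau/y_0)^e.
\]
If $\sigma=1$, the coefficient of $\tau^2$ is $\frac12e(e+1)(x_0^{-1}-y_0^{-1})\ne0$. If $\sigma>1$, then
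\[
 f/b=1+\frac e\sigma\Bigl((x_0^{1-\sigma}-y_0^{1-\sigma})\tau^\sigma+(x_0^{-\sigma}-y_0^{-\sigma})\tau^{\sigma+1}\Bigr)+O(\tau^{2\sigma}).
\]
This gives the indices, and $(c-1)(\sigma+1)\leqslant2D-2$. The same expansion holds for $f_{1,\xi}$.
\end{proof}

\section{Fractional and Negative Exponents: A Jordan Subgroup}\label{sec:fractional}

\begin{theorem}\label{thm:fractional}
Suppose that $r>s\geqslant2$, or that $r<0$ and $r/s\ne-1$. Then $\Gamma$ has a triple, whatever its twist order.
\end{theorem}

We keep these hypotheses throughout the section. Let $G$ be the geometric monodromy group of $f$. A \emph{Jordan set} is a proper set of points on which the pointwise stabilizer of the complement is transitive. Suppose that a primitive group of degree $\nu$ has a Jordan set of size $h\geqslant2$. By theorems of Jordan and Marggraf, it is $2$-transitive; it is $3$-transitive if $h\leqslant\nu/2$; and it contains $A_\nu$ if $h<\nu/2$ \cite[Section~7.4]{DM}.

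Let $I$ be an inertia group at $f(P_0)$, and let $\Lambda$ be its orbit of size $D$ belonging to $P_0$. On the other sheets $I$ acts through a cyclic group of order dividing $|r|$. Let $J$ be the kernel of that action. Since $\gcd(r,D)=1$, the group $J$ is transitive on $\Lambda$. Thus $\Lambda$ is a Jordan set, also when $P_0$ is wildly ramified.

\subsection{Blocks of imprimitivity}

\begin{lemma}[Block sizes]\label{lem:blocks}
Let $f$ factor through $\pi:\cC\to\cC'$ of degree $t<N$. Then $\Lambda$ is a union of the corresponding blocks. If $r<0$, then $t\leqslant2$. If $r>0$, then $t\mid s-1$ and $\pi$ is unramified at the boundary points; moreover, $t\geqslant3$ implies $s\mid\sigma+1$ and $t<D$.
\end{lemma}

\begin{proof}
Suppose that a block meets both $\Lambda$ and its complement. It is stable under $J$, so it contains $\Lambda$ properly. It is then stable under $I$, and $\cC'\to\mathbb P^1$ is unramified at $\pi(P_0)$.

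If $r>0$, this gives $t=D+jr$ with $j\geqslant1$, and $\cC'$ has a second pole. The points above that pole have a common index $e$ for $\pi$. It divides both $r$ and $t$, so $e=1$. Hence $t\leqslant s-1<r$, a contradiction.

If $r<0$, a ramified point of $\cC'$ over $b\ne0,\infty$ would require at least $2t>2D$ critical sheets in one fiber. Hence $\cC'\to\mathbb P^1$ is tame and is branched only over $0$ and $\infty$. It is therefore totally ramified over $0$, again a contradiction.

So $\Lambda$ is a union of blocks. Then $t\mid D$, and $\pi$ is totally ramified at $P_0$. In any fiber of $\pi$ consisting of poles of order $|r|$, the common index divides $\gcd(r,t)=1$. For $r<0$ this gives $t\mid2s$, and hence $t\mid2$. For $r>0$ it gives $t\mid s-1$.

Assume $r>0$. The function $h=X-Y$ has a zero of order $s-1$ at $P_0$, simple poles at the other points at infinity, and no other zeros or poles. Its divisor is thus pulled back from $\cC'$. Taking the norm shows that $h^t\in k(\cC')$. Since $\pi$ is separable, $h^{t'}\in k(\cC')$ for the prime-to-$p$ part $t'$ of $t$. At a boundary point $h\ne0$ and $dh\ne0$, so $\pi$ is unramified there. Every point in the same fiber of $\pi$ consequently has $f$-index divisible by $s$. If $t\geqslant3$, one of these points is critical. Then $c\geqslant2$ and $s\mid\sigma+1$, whence $t\leqslant s-1\leqslant\sigma<D$.
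\end{proof}

The join of all block systems with $t<N$ still has $\Lambda$ as a union of blocks. There is therefore a unique coarsest such system $\cB$. From now on $t$ is its block size and $\nu=N/t$. The action of $G$ on $\cB$ is primitive. Call a triple of sheets \emph{separated} if its entries lie in three different blocks of $\cB$.

\begin{lemma}[Transitivity on separated triples]\label{lem:triples}
The group $G$ is transitive on ordered separated triples.
\end{lemma}

\begin{proof}
We first show that $G$ is $3$-transitive on $\cB$. If $s\geqslant2$, then $D<N/2$, so Marggraf's theorem applies unless $\Lambda$ is a single block. In that case $r>0$ and $t=D\leqslant2$. If $D=1$, there are no critical points, and inertia at $b=1$ is generated by an $s$-cycle; here $\nu=s^2$. If $D=2$, then $s$ is odd and $\cB$ consists of the $\iota$-orbits. The square of an inertia generator at $b=1$ induces an $s$-cycle on $\cB$; here $\nu=s(s+1)/2$. In both cases $2s\leqslant\nu$, and Marggraf's theorem applies again.

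Now let $s=1$ and $r\leqslant-4$. Then $\Lambda$ gives a Jordan set $\overline\Lambda\subset\cB$ whose complement $\Sigma$ has size $z\geqslant2$. We have $\nu=2z+2$ if $r$ is even, and $\nu=2z+1$ if $r$ is odd. The group is $2$-transitive. Define the \emph{line} through two elements of $\cB$ as the intersection of the conjugates of $\Sigma$ containing them. Any two conjugates of $\overline\Lambda$ meet, so the stabilizer of the two elements is transitive on the complement of their line. We are done if lines have size two.

Suppose that they have size $\lambda\geqslant3$. Two elements lie on exactly one line, and $\Sigma$ contains the line through any two of its elements. Joining an element of $\overline\Lambda$ to those of $\Sigma$ gives $\nu\geqslant1+z(\lambda-1)$. So $\lambda=3$, which forces $\nu$ to be odd, and $\nu=2z+1$. The line through any two elements of $\overline\Lambda$ then meets $\Sigma$. Hence each element of $J$ acts on $\overline\Lambda$ with order at most two. It follows that $D=2(z+1)$ is a power of two. But then $I$ is tame and $J$ is cyclic, so $z+1\leqslant2$, a contradiction.

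In all these cases $\Lambda$ omits at least two blocks. Given three blocks, some conjugate of $J$ fixes the first two pointwise and is transitive on a set containing the third. This proves the lemma except when $s=1$ and $r\in\{-2,-3\}$.

For $r=-2$, the two critical values are nonzero and opposite. So $G$ is primitive and contains a transposition, and $G=S_4$. For $r=-3$, the group $J$ induces a transposition on the three blocks. The critical values are $-4$ and $16$, and they are distinct since $p\geqslant7$. Inertia at $16$ interchanges the two sheets of one block and fixes all others. Thus $G=C_2\wr S_3$.
\end{proof}

\subsection{The power-residue conditions}

\begin{proof}[Proof of Theorem~\ref{thm:fractional}]
Separated triples form one geometrically irreducible curve $\cT$. It is defined over $\F_q$ because $\cB$ is unique. The group $S_3$ acts on $\cT$ over $\F_q$ by permuting the factors. Let $X_i,Y_i$ be the six coordinates.

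Suppose that $r>0$. Over a boundary value, Lemma~\ref{lem:ram} bounds the number of unramified sheets from below by
\[
 \begin{cases}
 N-s-(2D-2)=(s-2)r+2,&rs\text{ even},\\
 N-2s-(2D-2)=(s-2)(r-1),&rs\text{ odd}.
 \end{cases}
\]
This exceeds $s-1\geqslant t$, so there are unramified sheets in two different blocks. Inertia fixes these blocks. By Lemma~\ref{lem:blocks} it moves the block of a boundary sheet. Hence a boundary sheet and two unramified sheets form a separated triple. At the corresponding place, one prescribed coordinate has a simple zero and the other five are units. Condition (1) of Lemma~\ref{lem:lifting} follows.

Suppose that $r<0$, and that $\prod_iX_i^{a_i}Y_i^{a_i'}$ is an $m$th power in $k(\cT)$. All congruences below are modulo $m$. Over $b=\infty$, each sheet has type $X$ or $Y$ according to the coordinate that vanishes. All indices there equal $|r|$, so these zeros remain simple on $\cT$. There are separated triples of types $(X,X,Y)$ and $(Y,X,Y)$. Comparing them and using the symmetry gives
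\[
 a_i\equiv a_i',\qquad a_1+a_2+a_3\equiv0.
\]
Over $b=0$ there are $s(|r|-1)$ unramified sheets. Unless $r/s\in\{-2,-3\}$, two of them form a separated triple with a sheet of $\Lambda$. That place gives $2a_1\equiv0$. In the two exceptional cases, take two sheets of $\Lambda$ and one unramified sheet. The cover is tame, and we obtain $2(a_1+a_2)\equiv0$. In every case $2a_i\equiv0$ for all $i$.

The only possible nontrivial relations are therefore that the functions $X_iY_iX_jY_j$, $i\ne j$, are squares in $k(\cT)$, with $m$ even. If one is, then by symmetry all three are $\gamma$ times squares in $\F_q(\cT)$, for one constant $\gamma\in\F_q^\times$. Their product is a square, so $\gamma$ is a square. Thus condition (2) of Lemma~\ref{lem:lifting} holds.
\end{proof}

\section{Integer Exponents with Infinite Monodromy}\label{sec:integer}

Let $s=1$ and $r\geqslant2$. Call $r$ \emph{special} if it has one of the forms
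\begin{equation}\label{eq:special}
 \theta+1,\qquad \frac{\theta+1}2,\qquad \frac{\theta^e+1}{\theta+1}\quad(e\geqslant3\text{ odd}),
\end{equation}
where $\theta=p^j$ and $j\geqslant0$.

\begin{theorem}\label{thm:integer}
If $r$ is not special and $(r,m)\ne(3,1)$, then $\Gamma$ has a triple.
\end{theorem}

\subsection{Pair curves from fourth moments}

For $a\ne0$, let $\cF_a$ be the Fourier transform of the Artin--Schreier sheaf $\mathcal L_{\psi(ax^r)}$. It is lisse of rank $r-1$ on $\mathbb A^1$, and its trace function is $-W(a,b)$, where
\[
 W(a,b):=\sum_x\psi(ax^r+bx).
\]
We use the following result. For $p\geqslant7$ and $p\nmid r$, the geometric monodromy group of $\cF_a$ is finite exactly when $r$ is special. Otherwise it is $\mathrm{Sp}_{r-1}$ for odd $r$, and it contains $\mathrm{SL}_{r-1}$ for even $r$. See \cite{Such,RL} and \cite[Theorems~10.2.4 and~10.2.6]{KT}; both statements are recalled in \cite[Section~1]{GR}.

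\begin{lemma}[Irreducible pair curves]\label{lem:pairs}
Suppose that $r$ is not special.
\begin{enumerate}
\item If $r$ is even, the geometric monodromy group of $f_{1,1}$ is $2$-transitive.
\item If $r\geqslant5$ is odd, the curve $f_{1,1}(x)=f_{1,1}(y)$ has exactly one geometric component besides $y=x$ and $y=-1-x$.
\item If $r$ is odd and $\xi\ne1$, the geometric monodromy group of $f_{1,\xi}$ is $2$-transitive.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w$ be the number of geometric components of $f_{1,\xi}(x)=f_{1,\xi}(y)$. Work over large extensions $\F_Q$ over which they are all defined, and count the solutions of
\[
 x_1-y_1=x_2-y_2,\qquad x_1^r-\xi y_1^r=x_2^r-\xi y_2^r.
\]
By homogeneity there are $(w+o(1))Q^2$ with $x_1\ne y_1$. Those with $x_1=y_1$ number $Q^2$ if $\xi=1$, and $O(Q)$ otherwise. By orthogonality and Deligne's theorem \cite{Deligne}, the total is
\[
 Q^2+Q^{-2}\sum_{a\ne0}\sum_b|W(a,b)|^2|W(\xi a,b)|^2\leqslant(1+h+o(1))Q^2,
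\]
where $h$ is the dimension of the space of geometric homomorphisms from $\operatorname{End}\cF_a$ to $\operatorname{End}\cF_{\xi a}$. Hence $w\leqslant h$ for $\xi=1$, and $w\leqslant h+1$ for $\xi\ne1$. For $\xi=1$, one has $h=2$ in case (1) and $h=3$ in case (2), which proves these assertions.

In case (3) it suffices to show that $h=1$. The simple group $\mathrm{PSp}_{r-1}$ acts faithfully on each nontrivial constituent of the two endomorphism sheaves, and its automorphisms are inner. A common nontrivial constituent would therefore give $\cF_{\xi a}\cong\cF_a\otimes\mathcal L$ geometrically, with $\mathcal L$ of order at most two. Such a sheaf $\mathcal L$ on $\mathbb A^1$ is trivial, since $p$ is odd. Fourier inversion would then make $\mathcal L_{\psi((\xi-1)ax^r)}$ geometrically trivial, which it is not.
\end{proof}

\subsection{A third solution from the twist}

Suppose that $r$ is not special and $m\geqslant2$. Choose $\xi\in\mu_m\setminus\{1\}$, taking $\xi=-1$ when $m$ is even. Put
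\[
 (T,T'):=\begin{cases}(f_{1,1},f_{1,\xi}),&r\text{ even},\\(f_{1,\xi},f_{1,1}),&r\text{ odd}.\end{cases}
\]
The polynomial $T$ has odd degree, and its monodromy group is $2$-transitive by Lemma~\ref{lem:pairs}. The boundary points of $T$ and $T'$ are unramified, and $T(0)\ne T(-1)$.

Fix a prime $\ell\mid m$. For a finite value $b_0$, choose a Sylow $\ell$-subgroup of an inertia group at $b_0$ in the joint monodromy group of $T$ and $T'$. A sheet is \emph{free} if it is fixed by this subgroup and does not belong to a boundary point.

\begin{lemma}[Two free sheets]\label{lem:free}
Over each boundary value $b_0$ of $T$ or $T'$, the cover $T$ has at least two free sheets.
\end{lemma}

\begin{proof}
First let $\sigma=1$, so that all finite indices are at most two. If $\ell$ is odd, every nonboundary sheet is free. If $\ell=2$, then $\xi=-1$, $b_0=\pm1$, and $T(-1-x)=-T(x)$. The number of free sheets is even, and it is the same over $1$ and $-1$. If it is zero, all $\deg T-1$ critical points lie over $\pm1$. The monodromy group of the tame polynomial $T$ is then generated by two involutions, and $2$-transitivity forces $\deg T=3$. For $r=3$ and $r=4$ we have, respectively,
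\[
 T-1=x(2x^2+3x+3),\qquad T-1=2x(2x^2+3x+2).
\]
The quadratic factors have discriminants $-15$ and $-7$. They have distinct roots, because $p\geqslant7$ and $r=4$ is special when $p=7$.

Now let $\sigma>1$. Then $c\geqslant2$, and $c$ is odd exactly when $r$ is even. Over $b_0$, suppose that $T$ has $\beta\leqslant1$ boundary points, $j$ points of index $\sigma+1$, $j'$ points of index $\sigma$, and $u$ other points. The last two kinds each supply a free sheet, so assume $j'+u\leqslant1$. Lemma~\ref{lem:ram} gives $j\leqslant\sigma-2$, and
\[
 \deg T=(\beta+j+u)+\sigma(j+j'),\qquad 0\leqslant\beta+j+u\leqslant\sigma.
\]
If $r$ is odd, then $\deg T=\sigma c+1$, and $\beta=1$ since $b_0\in\{1,\xi\}$. Thus $j=u=0$ and $c=j'\leqslant1$, which is false. If $r$ is even, then $\deg T=\sigma c$. Either $\beta=j=u=0$ and again $c=j'\leqslant1$, or $(\beta,j,u,j')=(1,\sigma-2,1,0)$ and $c=\sigma-1$ is even. Both are impossible.
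\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:integer}]
Suppose first that $m=1$. For odd $r\geqslant5$, the component in Lemma~\ref{lem:pairs}(2) is defined over $\F_q$, and Lemma~\ref{lem:lifting} applies with $j=2$.

For even $r$, let $\phi$ count the fixed sheets of an element of the Frobenius coset of $f_{1,1}$. By $2$-transitivity, both $\phi$ and $\phi(\phi-1)$ have average one. If $\phi\leqslant2$ throughout the coset, then $\phi(2-\phi)$ is nonnegative with average zero, so $\phi\in\{0,2\}$ always. But the fiber over $b=0$ is unramified and has $\gcd(r,q-1)-1$ rational points, an odd number. Hence $\phi\geqslant3$ somewhere on the coset. Some geometric component of the curve of distinct triples is therefore defined over $\F_q$, and Lemma~\ref{lem:lifting} applies.

Now let $m\geqslant2$. Let $\cP$ be the geometrically irreducible curve of pairs of distinct sheets of $T$, and let $\cT$ be its fiber product with $T'$.

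We claim that $\cP$ has a place $Q_\infty$ over $\infty$ of index prime to $\deg T'$. For odd $r$, the cover $T$ is tame at infinity with index $r$, while $\deg T'=r-1$. For even $r$, write the inertia group of $T$ at infinity as $P\rtimes\langle g\rangle$, with $P$ its Sylow $p$-subgroup. The element $g^c$ preserves each of the $c\geqslant2$ orbits of $P$. Its order is prime to $p$, so by coprime action it fixes a sheet in each of them. Two such sheets give a place of index dividing $c|P|$, which is prime to $\deg T'=r$.

Since $T'$ is totally ramified at infinity, $\cT\to\cP$ is totally ramified at $Q_\infty$. In particular $\cT$ is geometrically irreducible. It remains to check condition (1) of Lemma~\ref{lem:lifting}.

Suppose that a monomial in the six coordinates is an $\ell$th power in $k(\cT)$. Take a boundary sheet of $T'$ and two free sheets of $T$ over the same value. At this place exactly one coordinate vanishes, to an order prime to $\ell$. So both exponents belonging to $T'$ are zero modulo $\ell$, and we may take the monomial to be a function $M$ on $\cP$.

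Suppose that an exponent in $M$ is nonzero modulo $\ell$, and let $b_0$ be the boundary value of that coordinate. Its boundary sheet and a free sheet give a place of $\cP$ at which $M$ and $b-b_0$ both have order prime to $\ell$. If some point of $T'$ over $b_0$ had index prime to $\ell$, the same would be true at a place of $\cT$, which is impossible. Thus the polynomial $T'-b_0$ is an $\ell$th power over $k$. It follows that $k(\cT)$ contains $\ell$th roots of both $M$ and $b-b_0$.

An extension that is totally ramified at $Q_\infty$ contains at most one cyclic subextension of degree $\ell$, because tame inertia is cyclic. Hence $M$ equals $(b-b_0)^a$ times an $\ell$th power in $k(\cP)$, with $\ell\nmid a$. At the place given by two free sheets over $b_0$, however, $M$ is a unit and $b-b_0$ has order prime to $\ell$. This contradiction proves the required independence.
\end{proof}

\section{Special Exponents and the Inverse Function}\label{sec:special}

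Throughout this section $s=1$.

\subsection{Quotients of quadratic exponents}

\begin{proposition}\label{prop:quotient}
If $r\geqslant2$ has the second or third form in \eqref{eq:special}, then $\Gamma$ has a triple.
\end{proposition}

\begin{proof}
Write $r=(\theta_2+1)/(\theta_1+1)$, where $(\theta_1,\theta_2)$ is $(1,\theta)$ or $(\theta,\theta^e)$. For $\lambda\in\F_p^\times$ put $U_\lambda=\lambda u+\lambda^{-1}$ and $V_\lambda=\lambda u-\lambda^{-1}$. Then
\[
 U_\lambda^{\theta_i+1}-V_\lambda^{\theta_i+1}=2(u^{\theta_i}+u)\qquad(i=1,2),
\]
independently of $\lambda$. Since $p\geqslant7$, there are three values of $\lambda$ with distinct fourth powers. The six resulting linear polynomials in $u$ have distinct roots. Choose $u\in\F_q$ at which all six are nonzero $m$th powers, the three values $U_\lambda^{\theta_1+1}$ are distinct, and $u^{\theta_1}+u\ne0$. The last two conditions exclude only $O(H)$ values. The points $(U_\lambda^{\theta_1+1},U_\lambda^{\theta_2+1})$ and $(V_\lambda^{\theta_1+1},V_\lambda^{\theta_2+1})$ of $\Gamma_0$ give a triple.
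\end{proof}

\subsection{Quadratic exponents}

\begin{proposition}\label{prop:quadratic}
Let $r=\theta+1$ with $\theta=p^j\geqslant1$. If $\Gamma$ has no triple, then either $m=1$ and $n/\gcd(n,j)$ is odd, or $r=m=2$ and $\Gamma=\{(x,\pm x^2):x\in\F_q^{\times2}\}$.
\end{proposition}

\begin{proof}
We have $f_{\xi,\xi}=\xi(L(x)+1)$ with $L(x)=x^\theta+x$. Suppose that $L$ has a nonzero root $\gamma\in\F_q$. Then $\gamma\notin\F_p$, so the six polynomials $x+i\gamma$ and $x+i\gamma+1$, $0\leqslant i\leqslant2$, have distinct roots. Making them all nonzero $m$th powers gives a triple. We may therefore assume that $L$ permutes $\F_q$, which means that $n/\gcd(n,j)$ is odd. We may also assume $m\geqslant2$.

If $m\notin\{2,4\}$, choose $\xi_1,\xi_2,\xi_3\in\mu_m$ distinct up to sign. The fiber product of the $f_{\xi_i,\xi_i}$ is \'etale over $\mathbb A^1$ and has a rational point. The component through that point is geometrically irreducible and defined over $\F_q$. On it the six coordinates have simple zeros over the six different values $\pm\xi_i$, so Lemma~\ref{lem:lifting} applies.

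For $m\in\{2,4\}$ we use
\[
 B:=f_{1,-1}=2(x+\tfrac12)^{\theta+1}+\tfrac12,\qquad f_{-1,1}=-B.
\]
Their fiber product is a smooth Fermat curve of degree $(\theta+1)^2$ over the $b$-line. Its only finite branch values are $\pm\frac12$. The boundary values of $B$ and $-B$ are $1$ and $-1$, respectively.

If $\theta>1$, take $f_{1,1}$ as a third factor. Its degree $\theta$ is prime to $(\theta+1)^2$, so the product is geometrically irreducible. All three factors are unramified over $\pm1$, and each has nonboundary points over both values. Hence every coordinate has a simple zero at which the other five are units. If $\theta=1$ and $m=4$, take instead the linear cover $f_{\xi,\xi}$ with $\xi^2=-1$. Its boundary values $\pm\xi$ differ from $\pm1$ and $\pm\frac12$, and the same conclusion holds. In both cases there is a triple.

Finally let $r=m=2$. If $u_{-1}$ is a square, then $\Gamma$ is the group in the statement. Otherwise it is the graph of $\chi(x)x^2$. For $q\equiv3\pmod4$ this graph contains $(-1,-1)$. The four coordinates on the product of $B$ and $-B$ are independent, as above, and the partner of a pair from $B$ again comes from $B$. So Lemma~\ref{lem:lifting} applies with $j=2$.

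For $q\equiv1\pmod4$, choose $b$ such that $\pm2b-1$ are nonzero squares and $(b\pm1)/2$ are nonsquares. Then $x=-(b+1)/2$ is an admissible point of $f_{-1,-1}$ over $b$. The equation $B(x)=b$ reads $x(x+1)=(b-1)/2$ and has two rational roots $x,-1-x$. At each of them $\chi(x)=-\chi(x+1)$, and the two roots have opposite character patterns. One of them is therefore admissible. The same argument applies to $-B(x)=b$, and we obtain a triple.
\end{proof}

\subsection{The exponent $-1$}

\begin{proposition}\label{prop:inverse}
Suppose that $r=-1$ and $x^d$ is APN. Then either $d\equiv-1$ and $q\equiv2\pmod3$, or $d\equiv(q-3)/2$ and $q\equiv3,7\pmod{20}$.
\end{proposition}

\begin{proof}
If $m=1$, then $d\equiv-1$. For $q\equiv1\pmod3$, the fiber of the derivative over $1$ contains $0$, $-1$, and both primitive cube roots of unity. So $q\equiv2\pmod3$.

Let $m\geqslant2$. Write $Z_{\xi,\eta}$ for the cover of the $b$-line obtained from $f_{\xi,\eta}$ by adjoining $m$th roots of $x$ and $x+1$. It is tame and geometrically irreducible. Its branch values other than $0,\infty$ are
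\[
 \eta(w-1)^2,\qquad w^2=\xi/\eta,\quad w\ne1.
\]
If $\xi\ne\eta$, it has unramified points over $0$, so it has no nontrivial subcover branched only over $0$ and $\infty$. It is then linearly disjoint from every Galois cover that is unramified at the displayed values. Consequently Lemma~\ref{lem:lifting}(1) holds for the product of $f_{1,1}$ with covers having $\xi\ne\eta$, provided that their sets of displayed values are pairwise disjoint. For $f_{1,1}$ the only such value is $4$.

If $m$ is odd, then $(-1,-1)\in\Gamma$. Use $f_{1,1}$ and $f_{1,\xi}$ with $\xi\ne1,9$, so that $(1\pm\sqrt\xi)^2\ne4$. If $m\geqslant4$ is even, use $f_{1,1}$, $f_{1,-1}$, and $f_{\xi,-\xi}$, where $\xi\in\mu_m$ satisfies $\xi^2\ne1,-4$. Such a $\xi$ exists. The squares of the respective branch values are $16$, $-4$, and $-4\xi^2$, which are distinct. Both cases give a triple.

If $m=2$, then $d\equiv(q-3)/2$ and $x^d=\chi(x)/x$ for $x\ne0$. For $q\equiv1\pmod4$, the exponent is odd, and $f_{1,1}$ and $f_{1,-1}$ give a triple by Lemma~\ref{lem:lifting} with $j=2$. So $q\equiv3\pmod4$. If $\chi(5)=1$, the fiber over $1$ contains three points: $x=0$, the root of $x^2+x-1$ with $\chi(x)=\chi(x+1)=-1$, and the nonsquare root of $x^2-x-1$. Hence $\chi(5)=-1$, that is, $q\equiv3,7\pmod{20}$.
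\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The exponents in Table~\ref{tab:list} are APN by \cite{CM,HRS}. Conversely, let $x^d$ be APN, and normalize $\Gamma$ by Lemma~\ref{lem:normal}. It has no triple. Theorems~\ref{thm:fractional} and~\ref{thm:integer} and Propositions~\ref{prop:quotient} and~\ref{prop:quadratic} give $s=1$ and leave four possibilities.

If $r=-1$, Proposition~\ref{prop:inverse} gives the fourth and fifth rows. If $(r,m)=(3,1)$, then $d\equiv3$ or $3d\equiv1$, according as the coordinates were kept or exchanged. These are the second and third rows. If $r=1+p^j$, $m=1$, and $n/\gcd(n,j)$ is odd, then no exchange was made, because $rd\equiv1$ is impossible for even $r$. This is the first row.

In the last case $\Gamma=\{(x,\pm x^2):x\in\F_q^{\times2}\}$. This group contains $(1,-1)$, so the coordinates were exchanged. The original graph contains $(-1,1)$ and satisfies $y^4=x^2$. Thus $d$ is even and $4d\equiv2\pmod{q-1}$, which gives the sixth row.
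\end{proof}

\section{Consequences and Limitations}\label{sec:scope}

\subsection{Permutations and algebraic degree}

The exponents in the first, fifth, and sixth rows of Table~\ref{tab:list} are even. The other rows give the following statement.

\begin{corollary}[APN power permutations]
Under the hypotheses of Theorem~\ref{thm:main}, $x^d$ is an APN permutation if and only if $q\equiv2\pmod3$ and $d\equiv p^id_0\pmod{q-1}$ with $d_0\in\{3,(2q-1)/3,q-2\}$.
\end{corollary}

Restriction to the prime field gives information on exponents of any height.

\begin{corollary}[A gap in algebraic degree]
Let $p\geqslant7$ and $1\leqslant d\leqslant p^n-1$, and let $w$ be the sum of the base-$p$ digits of $d$. If $x^d$ is APN on $\F_{p^n}$, then $w\in\{2,3\}$ or $w>\frac12p^{1/\kappa}$.
\end{corollary}

\begin{proof}
The restriction to $\F_p$ is the APN function $x^w$, of height at most $w$. Suppose that $p\geqslant(2w)^\kappa$. The last four rows of Table~\ref{tab:list} would make $p-1$ divide $3w-1$, $w+1$, $2w+2$, or $4w-2$, and these numbers are too small. The first two rows give $w=2$ or $w=3$.
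\end{proof}

\subsection{Factorial moments}

Section~\ref{sec:fractional} also gives the main terms of the factorial moments from which spectra are reconstructed in \cite{Fan}.

\begin{corollary}[Poisson moments]
Let $sd\equiv r\pmod{q-1}$, where $r,s$ are coprime, $|r|>s\geqslant2$, $rs$ is even, and $p\nmid rs(r-s)$. For $F=x^d$ and $1\leqslant j\leqslant N-2$,
\[
 \sum_{b\in\F_q}\delta_F(1,b)\bigl(\delta_F(1,b)-1\bigr)\cdots\bigl(\delta_F(1,b)-j+1\bigr)=q+O_{r,s}(\sqrt q).
\]
\end{corollary}

\begin{proof}
Here $\sigma=1$ and $D$ is odd, so Lemma~\ref{lem:blocks} gives $t=1$. The Jordan set used in Lemma~\ref{lem:triples} has size less than $N/2$, except for $r/s=3/2$, where $G$ contains a transposition. Thus $G\supseteq A_N$, and the curve of distinct $j$-tuples is geometrically irreducible. Since $X\mapsto X^s$ permutes $\F_q$, its point count differs from the sum by $O_{r,s}(1)$. Weil's bound finishes the proof.
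\end{proof}

\subsection{What remains open}

Theorem~\ref{thm:main} is not a classification of all APN power functions. A typical exponent has height far above $q^{1/\kappa}$, and Weil's bound then gives no information. The APN exponent $p^{n/2}+2$ of \cite{HRS} lies outside the range of the theorem.

Characteristics three and five are also not covered, and the list is longer there. In those characteristics $\F_p^\times$ has only one fourth power, so the proof of Proposition~\ref{prop:quotient} fails. Quotients of quadratic exponents do then give planar and APN functions \cite{CM,HRS}. Finally, Section~\ref{sec:integer} depends on the classification of finite simple groups through \cite{KT}; Sections~\ref{sec:fractional} and~\ref{sec:special} do not.

\section{Conclusion}

In every characteristic $p\geqslant7$, the known APN power functions of small height are the only ones. A fraction that is not an integer or the reciprocal of an integer never occurs, and neither does a twist of order greater than two. The only two twisted families come from the fractions $1/2$ and $-1$. Their difference covers have degree at most two, and this allows the power-residue conditions to be dependent. Any further infinite family in these characteristics must have unbounded height.

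\end{document}
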